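\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{\mathcal C_M}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}

\numberwithin{equation}{section}
\title[Optimal growth of the Stein--Wainger integral]
{A short proof of the optimal growth bound for the Stein--Wainger integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20. Secondary 26E10.}
\keywords{Singular oscillatory integral, Denjoy--Carleman class, flat function}

\begin{document}
\begin{abstract}
Zhang and Zhu found the fastest possible growth of the Stein--Wainger
integral for a phase in a given Denjoy--Carleman class. We give a
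shorter, self-contained proof of their theorem. The upper and lower
bounds are obtained at the same frequency, so no preliminary analysis
of the rate function is needed. One upper bound, based on Taylor's
formula and the mean value theorem, covers quasianalytic and
nonquasianalytic classes together. The argument also shows that the
extremal phase attains the rate asymptotically, and it recovers
their theorem on general smooth phases.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Put $I=[-1,1]$. By a phase we mean a real-valued function
$\psi\in C^\infty(I)$. Its Stein--Wainger integral is
\[
m_\psi(\lambda)
=\operatorname{p.v.}\int_{-1}^1e^{i\lambda\psi(t)}\,\frac{dt}{t},
\qquad\lambda\ge2.
\]
The modulus is unchanged when a constant is added to $\psi$, so in
the proofs we always take $\psi(0)=0$. Then $m_\psi$ is the absolutely
convergent integral
\begin{equation}\label{eq:m}
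m_\psi(\lambda)=\int_{-1}^1\frac{e^{i\lambda\psi(t)}-1}{t}\,dt .
\end{equation}
We call a function \emph{flat} if it vanishes at zero together with
all its derivatives. Constants are allowed to depend on the phase
and on its class, and never on $\lambda$.

For polynomial phases, $m_\psi$ is bounded in terms of the degree
alone. This is due to Stein and Wainger \cite{sw70}, and the sharp
dependence on the degree to Parissis \cite{pa08}. In connection with
the restriction of eigenfunctions to submanifolds of codimension two,
Wang and Zhang \cite{wz21} raised the question of boundedness for a
fixed smooth phase; see \cite{wz26} for later work on the restriction
problem. Zhang and Zhu \cite{zz} showed that boundedness can fail, and
found the exact order of growth in each Denjoy--Carleman class. Our
purpose is to simplify the proof of that result.

\subsection{Main results}

We start with $C^\infty$. The following is \cite[Theorem~1.2]{zz},
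with a bounded error in place of the error $o(h(\lambda_n))$ obtained
there for $|m_\psi(\lambda_n)|$.

\begin{theorem}\label{thm:smooth}
Every phase satisfies $m_\psi(\lambda)=o(\log\lambda)$. Conversely,
let $h:[2,\infty)\to(0,\infty)$ tend to infinity, with
$h(\lambda)=o(\log\lambda)$. Then some phase vanishing on $[-1,0]$
satisfies $m_\psi(\lambda_n)=-h(\lambda_n)+O(1)$ along a sequence
$\lambda_n\to\infty$.
\end{theorem}

To state the main theorem, fix $0<\mu_1\le\mu_2\le\cdots$ and put
\[
M_0=1,\qquad M_n=\mu_1\cdots\mu_n,\qquad
T_M(n)=\sum_{j\ge n}\frac1{\mu_j}\qquad(n\ge1).
\]
Thus $M$ is an arbitrary positive log-convex sequence with $M_0=1$.
The Denjoy--Carleman class $\CM(I)$ consists of the $f\in C^\infty(I)$
that admit a constant $K\ge1$ with
\begin{equation}\label{eq:class}
|f^{(n)}(t)|\le K^{n+1}M_n\qquad(t\in I,\ n\ge0).
\end{equation}
The quasianalytic classes are those with $T_M(1)=\infty$
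\cite[Theorem~1.3.8]{hor1}, a fact that we shall not use.

\begin{theorem}[{Zhang--Zhu \cite[Theorem~1.3]{zz}}]\label{thm:dc}
Let $\psi\in\CM(I)$ be a phase.
\begin{enumerate}
\item When $T_M(1)=\infty$, the function $m_\psi$ is bounded.
\item When $T_M(1)<\infty$, the rate
\begin{equation}\label{eq:rate}
R_M(L)=\min\left\{\inf_{n\ge1}\frac{L+\log(M_n/n!)}{n},\
\log\frac1{T_M(\lfloor L\rfloor+1)}\right\}
\end{equation}
tends to infinity and is $o(L)$ as $L\to\infty$, and for all large
$\lambda$,
\begin{equation}\label{eq:upper}
|m_\psi(\lambda)|\le2R_M(\log\lambda)+C_\psi .
\end{equation}
Furthermore, $\CM(I)$ contains a phase $\psi_M$ which vanishes on
$[-1,0]$, is convex and strictly increasing on $[0,1]$, and for all
large $\lambda$ satisfies
\begin{equation}\label{eq:lower}
|m_{\psi_M}(\lambda)|\ge\tfrac12R_M(\log\lambda)-C_M .
\end{equation}
\end{enumerate}
\end{theorem}

Since $R_M\to\infty$, part (2) says that
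$m_\psi(\lambda)=O(R_M(\log\lambda))$ throughout the class, and that
one phase has exactly this order at all large frequencies. In fact
$m_{\psi_M}(\lambda)/R_M(\log\lambda)\to-1$; see
Remark~\ref{rem:asymptotic}. The bounds for particular classes in
\cite[Corollaries~1.4--1.7]{zz}, such as $\log\log\lambda$ for Gevrey
classes of order greater than one, come from evaluating
\eqref{eq:rate}. We do not repeat those computations.

\subsection{Relation to earlier proofs}

In \cite{zz}, the estimates first produce $R_M(2\log\lambda)$ from
above and $R_M(\frac12\log\lambda)$ from below. They are joined by a
separate study of the rate \cite[Lemma~3.2]{zz}, which shows that
$R_M\to\infty$ and, after a normalization of $M$, that
$R_M(2L)\le2R_M(L)+4$. The second entry of \eqref{eq:rate} need not
obey such an inequality, so the two entries have to be compared in a
case analysis. The present proof dispenses with this study. It
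differs from the original in three ways.

First, we look at the first point where some derivative of a flat
function leaves a prescribed range. One application of the mean value
theorem and a telescoping sum then give Bang's estimate, with exactly
the index that occurs in \eqref{eq:rate}. This replaces the partition
and double induction that \cite{zz} adapts from Boman \cite{boman}.
The weights and the idea of counting level crossings are Bang's
\cite{bang}; see Nazarov--Sodin--Volberg \cite[\S2]{nsv}. Using
first crossings lets us omit the ``fundamental inequality'' on which
that account rests. Finer asymptotics for flat functions, under
regularity assumptions on $M$, are due to Matsaev and Sodin \cite{ms}.

Second, the theorem sees only the logarithm of the scale at which
$\psi_M$ reaches $1/\lambda$, so we can afford to take the square root
of that scale. A geometric mean of two immediate inequalities then
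gives \eqref{eq:lower} with no change of frequency. The divergence of
$R_M$ is a by-product of the upper bound applied to $\psi_M$.

Third, nonflat phases are reduced to the sine integral by the
substitution familiar from stationary phase
\cite[Chapter~VIII, \S1]{stein93}, in place of derivative estimates
and an integration by parts.

Several ingredients are retained from \cite{zz}: the use of Taylor's
formula, the integration by parts in Lemma~\ref{lem:convex}, the
product bound \eqref{eq:box}, and, up to a dilation, the phase
$\psi_M$. That phase comes from the classical infinite convolution
\cite[Theorem~1.3.5]{hor1}. All of these steps are proved below.

\subsection*{Organization of the paper}
Section~\ref{sec:smooth} contains the elementary estimates for
$m_\psi$ and the proof of Theorem~\ref{thm:smooth}.
Section~\ref{sec:dc} proves Theorem~\ref{thm:dc}, using only
Section~\ref{sec:elementary}.

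\section{Elementary estimates and smooth phases}\label{sec:smooth}

We first dispose of nonflat phases. For the others, the size of
$m_\psi(\lambda)$ is controlled by a scale $r$ at which
$\lambda\psi$ ceases to be small. Theorem~\ref{thm:smooth} follows by
prescribing this scale at a sequence of frequencies.

\subsection{Finite-type and convex phases}\label{sec:elementary}

For $0<r\le1$, the term $-1/t$ in \eqref{eq:m} integrates to zero over
$r\le|t|\le1$. Hence
\begin{equation}\label{eq:split}
|m_\psi(\lambda)|
\le\lambda\int_{-r}^r\left|\frac{\psi(t)}t\right|dt+2\log\frac1r .
\end{equation}

\begin{lemma}\label{lem:finite}
If a phase with $\psi(0)=0$ is not flat, then $m_\psi$ is bounded.
\end{lemma}
\begin{proof}
Write $\psi(t)=t^kg(t)$ with $k\ge1$, $g$ smooth and $g(0)\ne0$. Near
zero, $u=t|g(t)|^{1/k}$ is a smooth increasing coordinate in which
$\psi=\pm u^k$. Since $t/u$ is smooth and positive,
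$dt/t=du/u+O(1)\,du$. Thus, for a small fixed $\delta>0$,
\[
m_\psi(\lambda)
=\int_{-\delta}^{\delta}\frac{e^{\pm i\lambda u^k}-1}{u}\,du+O(1).
\]
This integral is zero for even $k$. For odd $k$ it equals
$\pm\frac{2i}k\int_0^{\lambda\delta^k}\frac{\sin v}v\,dv$, which is
bounded.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $\psi$ be a convex phase vanishing on $[-1,0]$. If $0<r\le1$ and
$\lambda\psi(r)\ge1$, then
\begin{equation}\label{eq:convex}
\left|m_\psi(\lambda)+\log\frac1r
-\int_0^r\frac{e^{i\lambda\psi(t)}-1}t\,dt\right|\le2 .
\end{equation}
In particular, $|m_\psi(\lambda)|\ge\log(1/r)-2$.
\end{lemma}
\begin{proof}
By convexity, $w(t)=1/(\lambda t\psi'(t))$ is positive and decreasing
on $[r,1]$, and $w(r)\le1/(\lambda\psi(r))\le1$. The left side of
\eqref{eq:convex} equals $|\int_r^1w\,d(e^{i\lambda\psi})|$, which is
at most $2w(r)$ by partial integration. The last assertion holds
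because the integral in \eqref{eq:convex} has nonpositive real part.
\end{proof}

\subsection{General smooth phases}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Lemma~\ref{lem:finite} leaves only flat phases. These are $O(|t|^n)$
for each $n\ge1$, so \eqref{eq:split} with $r=\lambda^{-1/n}$ gives
$|m_\psi(\lambda)|\le C_n+\frac2n\log\lambda$. This proves the first
assertion.

For the converse, fix a smooth convex function $\phi$ on $\R$ that is
zero on $(-\infty,\frac12]$ and affine on $[1,\infty)$, with
$\phi(1)=1$. Start from $\lambda_0=r_0=1$. By the hypotheses on $h$,
we can take each $\lambda_n$ so large that $r_n=e^{-h(\lambda_n)}$
satisfies $r_n\le r_{n-1}/2$ and
$\lambda_nr_n^n\ge2^n\lambda_{n-1}$. Let
\[
\psi(t)=\sum_{j\ge1}\lambda_j^{-1}\phi(t/r_j).
\]
For $1\le k\le j$, the $k$th derivative of the $j$th term is bounded
by $2^{-j}\|\phi^{(k)}\|_\infty$. So $\psi$ is a convex phase
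vanishing on $[-1,0]$, and clearly $\lambda_n\psi(r_n)\ge1$. On
$[0,r_n]$ the terms with $j<n$ vanish, whence
\[
0\le\lambda_n\psi(t)
\le\|\phi'\|_\infty\,t\Bigl(\frac1{r_n}+\sum_{j>n}2^{-j}\Bigr)
\le\frac{Ct}{r_n}.
\]
Now \eqref{eq:convex} gives
$m_\psi(\lambda_n)=\log r_n+O(1)=-h(\lambda_n)+O(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dc}}\label{sec:dc}

Given $\lambda\ge2$, write $L=\log\lambda$, $N=\lfloor L\rfloor+1$ and
\begin{equation}\label{eq:rho}
\rho=\max\left\{\sup_{n\ge1}\Bigl(\frac{n!}{\lambda M_n}\Bigr)^{1/n},\
T_M(N)\right\}.
\end{equation}
Then $\rho=\infty$ in part (1) of the theorem, and $\rho=e^{-R_M(L)}$
in part (2). We show that every flat phase in the class is
$O(1/\lambda)$ up to a distance comparable to $\min\{1,\rho\}$ from
the origin, and that $\psi_M$ reaches $1/\lambda$ within a distance
$O(\sqrt\rho)$.

\subsection{Bang's estimate}

\begin{lemma}\label{lem:bang}
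If $f$ is flat and satisfies \eqref{eq:class}, then
\[
|f'(t)|\le e^{1-N}K^2M_1
\qquad\text{for }|t|\le\min\{1,T_M(N)/(5K)\}.
\]
\end{lemma}
\begin{proof}
By reflection it suffices to treat $t\ge0$. Put $b_k=e^kK^{k+1}M_k$.
For $n\ge1$, let $[0,t_n]$ be the largest initial segment of $[0,1]$
on which
\begin{equation}\label{eq:level}
|f^{(k)}|\le e^{-n}b_k\qquad\text{for all }k\ge0 .
\end{equation}
It exists because $f$ is flat, and $t_{n+1}\le t_n$. The conditions
with $k\ge n$ hold everywhere by \eqref{eq:class}. So if $t_n<1$, one
of the finitely many conditions with $k<n$ is an equality at $t_n$.
For this $k$, the mean value theorem gives
\[
(e^{-n}-e^{-n-1})b_k
\le|f^{(k)}(t_n)|-|f^{(k)}(t_{n+1})|
\le(t_n-t_{n+1})e^{-n}b_{k+1}.
\]
As $b_{k+1}/b_k=eK\mu_{k+1}\le eK\mu_n$ and $e^2/(e-1)<5$, we get
$t_n-t_{n+1}\ge1/(5K\mu_n)$. Either $t_N=1$, or we may sum this over
all $n\ge N$ to obtain $t_N\ge T_M(N)/(5K)$. The lemma is now the case
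$n=N$, $k=1$ of \eqref{eq:level}.
\end{proof}

\subsection{The upper bound}

Let $\psi$ be a flat phase satisfying \eqref{eq:class}, and put
$r=\min\{1,\rho/(5K)\}$. We claim that
\begin{equation}\label{eq:small}
\lambda|\psi(t)|\le C_\psi|t|/r\qquad(|t|\le r).
\end{equation}
If $\rho=T_M(N)$, this follows from Lemma~\ref{lem:bang}, since
$e^{-N}\le1/\lambda$. Otherwise $\rho$ is the supremum in
\eqref{eq:rho}. As $Kr<\rho$, some $n\ge1$ has
$(Kr)^n\le n!/(\lambda M_n)$, and by Taylor's formula
\[
\lambda|\psi(t)|\le\lambda K^{n+1}M_n|t|^n/n!\le K(|t|/r)^n .
\]
This proves \eqref{eq:small}. Inserting it in \eqref{eq:split}, we find
\begin{equation}\label{eq:unified}
|m_\psi(\lambda)|\le C_\psi+2\log\max\{1,1/\rho\}.
\end{equation}
By Lemma~\ref{lem:finite}, this bound holds for nonflat phases too.
For $\rho=\infty$ it is part (1). In part (2) it gives
\eqref{eq:upper} as soon as we know that $R_M\to\infty$, which will
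appear in the next step. The relation $R_M(L)=o(L)$ then follows too,
since $R_M(L)\le L/n+C_n$ for each $n$.

\subsection{Sharpness}

Suppose that $\tau=T_M(1)<\infty$. Take independent random variables
$X_j$, with $X_j$ uniform on $[0,1/\mu_j]$, and let
$F_n(t)=\Prob(\sum_{j\ge n}X_j\le t)$. These distribution functions
vanish for $t\le0$ and satisfy
\[
F_n(t)=\mu_n\int_{t-1/\mu_n}^tF_{n+1}(s)\,ds .
\]
Hence they are all continuous and, by induction on the order, all
smooth, with
\[
F_n'(t)=\mu_n\bigl(F_{n+1}(t)-F_{n+1}(t-1/\mu_n)\bigr).
\]
Iterating this identity gives $|F_1^{(k)}|\le2^kM_k$. Therefore
\[
\psi_M(t)=F_1(t/\mu_1)
\]
belongs to $\CM(I)$ and vanishes on $[-1,0]$. It is convex on $I$,
because there $\psi_M'(t)=F_2(t/\mu_1)$.

For $n\ge1$ and $a>0$, the event that $X_j\le a$ for every $j<n$ shows
that
\begin{equation}\label{eq:box}
F_1\bigl((n-1)a+T_M(n)\bigr)\ge\prod_{j<n}\min\{1,\mu_ja\}=M_pa^p,
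\end{equation}
where $p\ge0$ is the number of $j<n$ with $\mu_ja<1$. Taking $n$ large
and then $a$ small, we see that $\psi_M>0$ on $(0,1]$. By convexity,
$\psi_M$ is strictly increasing on $[0,1]$. Also,
Lemma~\ref{lem:convex} applies to any fixed $r\in(0,1]$ once $\lambda$
is large, so $|m_{\psi_M}(\lambda)|\to\infty$. By \eqref{eq:unified}
this forces $\rho\to0$, that is, $R_M\to\infty$.

It remains to prove \eqref{eq:lower}. The definition of $\rho$ gives
the first line below. The inequalities
$j/\mu_j\le\sum_{i\le j}1/\mu_i\le\tau$ give the second:
\begin{equation}\label{eq:two}
\begin{aligned}
T_M(N)&\le\rho, &\qquad M_p\rho^p&\ge p!/\lambda &\quad&(p\ge0),\\
T_M(N)&\le\tau, &\qquad M_p\tau^p&\ge p! &&(p\ge0).
\end{aligned}
\end{equation}
So the geometric mean $\sigma=\sqrt{\tau\rho}$ satisfies
$T_M(N)\le\sigma$ and $M_p\sigma^p\ge p!/\sqrt\lambda$. Use
\eqref{eq:box} with $n=N$ and $a=2\sigma/L$. Since $N-1\le L$ and
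$x^p/p!\le e^x$ for $x>0$,
\[
F_1(3\sigma)\ge\frac{M_p\sigma^p}{(L/2)^p}
\ge\frac1{\sqrt\lambda}\,\frac{p!}{(L/2)^p}
\ge\frac{e^{-L/2}}{\sqrt\lambda}=\frac1\lambda .
\]
For large $\lambda$ we have $3\mu_1\sigma\le1$, and
Lemma~\ref{lem:convex} with $r=3\mu_1\sigma$ yields
\[
|m_{\psi_M}(\lambda)|\ge\tfrac12R_M(L)-\log(3\mu_1\sqrt\tau)-2 .
\]
This is \eqref{eq:lower}, and the proof of Theorem~\ref{thm:dc} is
complete.\qed

\begin{remark}\label{rem:asymptotic}
With unequal weights, the same argument gives
\[
m_{\psi_M}(\lambda)=-R+O(\log R),\qquad R=R_M(\log\lambda),
\]
as $\lambda\to\infty$. Indeed, put $\varepsilon=1/R<1$ and
$\sigma=\tau^\varepsilon\rho^{1-\varepsilon}=e\tau^\varepsilon\rho$.
By \eqref{eq:two}, $T_M(N)\le\sigma$ and
$M_p\sigma^p\ge\lambda^{\varepsilon-1}p!$. Then \eqref{eq:box} with
$n=N$ and $a=\sigma/(\varepsilon L)$ gives
\[
F_1\bigl((R+1)\sigma\bigr)
\ge\lambda^{\varepsilon-1}\frac{p!}{(\varepsilon L)^p}\ge\frac1\lambda .
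\]
Thus \eqref{eq:convex} holds for large $\lambda$ with $r=CR\rho$, for
some constant $C\ge1$, and $\log(1/r)=R+O(\log R)$. In the integral
there, $[0,\rho/(5K)]$ contributes $O(1)$ by \eqref{eq:small}, and
$[\rho/(5K),r]$ contributes at most $2\log(5KCR)$ in modulus.
\end{remark}

\end{document}
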